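\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cmbar}{\overline{\mathcal{M}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{On tautological zero-cycles and covers with one pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short, elementary proof of a theorem of Graber and Vakil \cite{gv1}.

\begin{thm}\label{theorem}
If $2g-2+n>0$, then $R_0(\cmbar_{g,n})\cong\Q$.
\end{thm}

We cover $\cmbar_{g,n}$ by a single space of admissible covers. This space has a filtration on each layer of which the cotangent lines are torsion. A top product of $\psi$-classes is therefore supported on the last layer, where all components of the curves are rational. The argument needs no virtual class, localization, Hodge class or degeneration formula, and no multiplicity is ever computed.

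\subsection{Background on the tautological ring}\label{background}

We work over $\C$, and Chow groups have rational coefficients. The stack $\cmbar_{g,n}$ of stable curves $(C,p_1,\dots,p_n)$ of genus $g$ has dimension $3g-3+n$. Let $L_i$ be the line bundle of cotangent lines at $p_i$, and let $\psi_i=c_1(L_i)$. The tautological rings $R^*(\cmbar_{g,n})\subset A^*(\cmbar_{g,n})$ form the least system of $\Q$-subalgebras that contains the $\psi_i$ and is preserved by forgetful and gluing pushforwards. The group $R_0$ consists of the tautological zero-cycles.

Let $\pi:\cmbar_{g,n+1}\to\cmbar_{g,n}$ forget the last point, and put $\kappa_b=\pi_*(\psi_{n+1}^{b+1})$. We use two standard facts, as the earlier proofs do.
\begin{enumerate}
\item[(i)] $R^*(\cmbar_{g,n})$ is spanned by the pushforwards, under gluing maps $\prod_v\cmbar_{g_v,n_v}\to\cmbar_{g,n}$ (the identity included), of products of monomials in the $\psi$- and $\kappa$-classes of the factors (\cite{gp} Proposition 11).
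\item[(ii)] $\kappa_0=2g-2+n$, $\ \pi^*\kappa_b=\kappa_b-\psi_{n+1}^b$, and $\psi_{n+1}\,\pi^*\psi_i=\psi_{n+1}\psi_i$ for $i\le n$ (\cite{ac} Section 1).
\end{enumerate}

\subsection{What do the earlier proofs need?}\label{earlier}

The statement goes back to Hain and Looijenga (\cite{hl} Section 5.1), whose argument was incomplete. Graber and Vakil \cite{gv1} proved it by lifting the ELSV formula to the Chow ring with virtual localization, and then interpolating to write $\psi$-monomials in terms of Hurwitz cycles. The theorem also follows quickly from stronger vanishing theorems; see \cite{ps} Section 1.2 for the deduction. Those theorems were proved by relative virtual localization in \cite{gv2} and \cite{fp}, and were derived from Pixton's double ramification relations in \cite{cgjz}. We do not reprove them or the ELSV formula.

Our proof is closest to two other works. Looijenga \cite{l} studied smooth curves by means of pencils with a totally ramified point. He trivialized powers of cotangent lines by normalizing a function with its critical values, and pushed products of Chern classes down a filtration (\cite{l} (2.1)--(2.3)). We borrow both devices.

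Ionel \cite{i} pulled $\psi$-classes back to a generically finite space of covers with two special fibers. She expanded their products in two-point ramification cycles by repeated use of a degeneration formula. This was done in cohomology, and she observed that an algebraic degeneration formula would give the same results in Chow. Buryak, Shadrin and Zvonkine (\cite{bsz} Section 4.4) run her method on $\cm_{g,n}$ with one totally ramified point and $g$ forgotten points, which is also our choice of covers. The first and last steps of Section \ref{proof} are taken from \cite{gv1}.

What appears to be new is Proposition \ref{torsion}, together with the observation behind it, Lemma \ref{path}. They carry Looijenga's method across the boundary of $\cmbar_{g,n}$, so that nothing has to be expanded.

\section{Cotangent lines on covers with one pole}\label{covers}

In this section $n\ge2$ and $3g-3+n>0$. Put
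\[
d=g+n-1,\qquad r=2g+d-1,\qquad\text{so that}\quad \dim\cmbar_{g,n}=r-1.
\]
By a \emph{cover} we mean a finite map $f:C\to R$ of degree $d$, from a connected nodal curve of arithmetic genus $g$ to a stable genus $0$ curve $(R,0,\infty,t_1,\dots,t_r)$, with the following properties and markings.
\begin{enumerate}
\item[(a)] The nodes of $C$ are exactly the points over the nodes of $R$. The two branches at a node map to the two branches below, with equal local degrees.
\item[(b)] There is only one point $p_n$ over $\infty$. The branching over each $t_j$ is simple, and there is no other branching on the smooth locus.
\item[(c)] Distinct points $p_1,\dots,p_{n-1}$ over $0$ are marked.
\end{enumerate}
These are the admissible covers of Harris and Mumford (\cite{hm} Section 4; see \cite{mo}, \cite{acv} for general ramification profiles). They form a proper Deligne--Mumford stack whose map to $\cmbar_{0,r+2}$ has finite fibers. Near a node, a family of covers has the form
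\begin{equation}\label{local}
\{yz=\tau\}\longrightarrow\{uv=\tau^e\},\qquad u=y^e,\quad v=z^e,
\end{equation}
where $\tau$ is a function on the base. Stabilizing $(C,p_1,\dots,p_n)$ gives a morphism $s$ from the base of any family to $\cmbar_{g,n}$.

\begin{lem}\label{dominant}
There is a family of covers over a complete irreducible variety $H$ of dimension $r-1$ for which $s:H\to\cmbar_{g,n}$ is surjective.
\end{lem}

\begin{proof}
Let $(C,p_1,\dots,p_n)$ be smooth. The divisor $dp_n-p_1-\dots-p_{n-1}$ has degree $g$. By Riemann--Roch there is a nonconstant function $f$, of some degree $d'\le d$, that vanishes at $p_1,\dots,p_{n-1}$ and has $p_n$ as its only pole. By Riemann--Hurwitz it has $2g+d'-1\le r$ critical points over $\C$, counted with multiplicity.

By the Riemann existence theorem, the critical values in $\C^*$, taken up to a common scalar, determine the pointed curve up to finitely many choices. So the curves for which $f$ has fewer than $r$ critical values in $\C^*$ depend on at most $r-2$ parameters. For a general curve there are therefore exactly $r$. This forces $d'=d$, no branching over $0$, and simple branching over $\C^*$, so $f$ is a cover.

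Thus some irreducible component of the stack of covers surjects onto $\cmbar_{g,n}$. Its dimension is at most $\dim\cmbar_{0,r+2}=r-1$, hence equal to $r-1$. Let $H$ be a variety with a finite surjection onto this component; one exists for any integral noetherian Deligne--Mumford stack (\cite{lmb} Th\'eor\`eme 16.6).
\end{proof}

The \emph{spine} of $R$ is the chain of components joining $0$ to $\infty$, and the \emph{spine nodes} are the nodes that separate $0$ from $\infty$. Each component $E$ of the spine has two \emph{ends}, which are among $0$, $\infty$ and the spine nodes. Say that $t_j$ \emph{belongs to} $E$ if it lies on $E$ or on a tree hanging off the spine at $E$. By stability, some $t_j$ belongs to each $E$, so there are at most $r-1$ spine nodes.

Let $H_k\subset H$ be the locus with at least $k$ spine nodes. It is closed, since spine nodes persist under specialization. We obtain a filtration
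\[
H=H_0\supset H_1\supset\dots\supset H_{r-1}.
\]

\begin{prop}\label{torsion}
Let $Y$ be an irreducible subvariety of $H_k\setminus H_{k+1}$, and let $1\le i\le n$. Then a positive power of $s^*L_i$ is trivial on $Y$.
\end{prop}

The difficulty is that stabilization may move $p_i$ to another component of $C$. The following lemma controls where it can go.

\begin{lem}\label{path}
A node of $C$ that separates two of the points $p_1,\dots,p_n$ lies over a spine node.
\end{lem}

\begin{proof}
Start at $p_i$, with $i<n$. Its component maps onto the first component of the spine, so it contains a point over the far end. If that end is a node, cross to a component over the second component of the spine, and continue. We finish at a point over $\infty$, which can only be $p_n$. Hence all the marked points are joined by paths that cross only nodes lying over spine nodes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
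First consider a single cover. A \emph{tail} is a connected subcurve of $C$ of arithmetic genus $0$ that contains $p_i$ and no other marked point, and meets the rest of $C$ in one node. If there is a tail, the largest one is the subcurve that stabilization contracts to $p_i$. In that case let $x$ be its attaching node, and let $B$ be the branch at $x$ outside it. If there is no tail, let $x=p_i$, and let $B$ be the germ of $C$ there. In both cases stabilization identifies the fiber of $s^*L_i$ with $T_x^*B$.

Since $n\ge2$, Lemma \ref{path} shows that every tail is attached at a node over a spine node. So in both cases $f$ maps $B$ to a component $E$ of the spine, and maps $x$ to an end of $E$. Let $e$ be the local degree of $f|_B$ at $x$.

Now let the cover vary over $Y$. The $k$ spine nodes of the general fiber persist, and no others appear. At any node above them we thus have $\tau^e=0$ for the corresponding exponent in \eqref{local}, and so $\tau=0$ because $Y$ is reduced. Locally on $Y$, the nodes above the spine nodes therefore form disjoint sections, with constant local degrees. If we cut the source along any of these sections, the genera and marked points of the connected pieces are locally constant. All tails arise from such cuts, so the choice of the largest tail is locally constant. Hence $x$ is a section over $Y$, the branch $B$ and the component $E$ vary with it, $e$ is constant, and $s^*L_i|_Y$ is the bundle of the lines $T_x^*B$.

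Choose a point $t_j$ belonging to $E$; the same $j$ serves over all of $Y$. Forget all markings of $R$ except $0,\infty,t_j$, and stabilize. This gives, over the whole family, a map $w:R\to\proj^1$ taking these three points to $0,\infty,1$. It is an isomorphism on $E$, and sends the ends of $E$ to $0$ and $\infty$. So $w\circ f$, or its reciprocal, vanishes on $B$ to order exactly $e$ at $x$, in every fiber. Its leading term is a nowhere vanishing section of $(s^*L_i)^{\otimes e}$ on $Y$.
\end{proof}

\begin{rem}
The filtration $H_k$ is pulled back from the filtration of the Losev--Manin space \cite{lm} by dimension of torus orbits. Filtering by the number of all nodes of $R$ would not prove the theorem, because a component of $R$ with three nodes can be covered by a curve of positive genus. The single pole is what lets us ignore the nodes off the spine.
\end{rem}

\section{Proof of Theorem \ref{theorem}}\label{proof}

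\subsection{}
Call a stable curve \emph{totally rational} if all its components have geometric genus $0$. Such curves form the image of the gluing map $\cmbar_{0,n+2g}\to\cmbar_{g,n}$. Any two points of the smooth projective rational variety $\cmbar_{0,n+2g}$ are rationally equivalent, and a point has positive degree. So the totally rational curves span a one-dimensional subspace $N_{g,n}\subset A_0(\cmbar_{g,n})$. It is tautological, since it contains the class of a curve glued from copies of $\cmbar_{0,3}$. We must show that $R_0(\cmbar_{g,n})\subset N_{g,n}$.

\subsection{}
Gluing and forgetful maps preserve total rationality. By fact (i) of Section \ref{background}, it is enough to treat monomials of top degree in the $\psi$- and $\kappa$-classes. Write $\psi^a=\psi_1^{a_1}\cdots\psi_n^{a_n}$. Fact (ii) and the projection formula give
\[
\psi^a\kappa_{b_1}\cdots\kappa_{b_m}
=\pi_*\Bigl(\psi^a\,\psi_{n+1}^{b_m+1}\prod_{j<m}\bigl(\kappa_{b_j}-\psi_{n+1}^{b_j}\bigr)\Bigr).
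\]
By induction on $m$, it is enough to show that $\psi^a\in N_{g,n}$ for all $(g,n)$ and all $\psi^a$ of top degree. The case $m=1$, $b_1=0$ of the same identity lets us increase $n$. So we may assume that $n\ge4$, and Section \ref{covers} applies.

\subsection{}
Let $V\subset H_k$ be an irreducible closed subvariety. Then $s^*\psi_i\cap[V]$ is represented by a cycle on $H_{k+1}$. This is clear if $V\subset H_{k+1}$. Otherwise, Proposition \ref{torsion} gives a rational section of a positive power of $s^*L_i|_V$ with no zeros or poles outside $H_{k+1}$, and we take the appropriate multiple of its divisor.

The monomial $\psi^a$ has $r-1$ factors. Applying them one at a time to $[H]$, we find that $s^*\psi^a\cap[H]$ is represented by a zero-cycle on $H_{r-1}$. By Lemma \ref{dominant}, $s_*[H]=c\,[\cmbar_{g,n}]$ with $c>0$. Hence
\[
\psi^a=c^{-1}s_*\bigl(s^*\psi^a\cap[H]\bigr)
\]
is represented by a zero-cycle on $s(H_{r-1})$.

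\subsection{}
At a point of $H_{r-1}$ the spine has $r$ components, so exactly one $t_j$ belongs to each. A tree hanging off the spine would carry at least two of the $t_j$, so $R$ is equal to its spine. A component of $C$ is thus branched at most over two ends and one simple branch point. If it has genus $h$ and degree $\delta$, Riemann--Hurwitz gives
\[
2h-2\le-2\delta+2(\delta-1)+1=-1,
\]
so $h=0$. Every curve in $s(H_{r-1})$ is therefore totally rational, and $\psi^a\in N_{g,n}$. \qed

\end{document}
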